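\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{\it Remark}

\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\T{\mathbb{T}}
\def\br{\mathbf{r}}
\def\fg{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\fk{\mathfrak{k}}
\def\fX{\mathfrak{X}}
\def\Aut{\operatorname{Aut}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Had{H_{\mathrm{ad}}}

\begin{document}

\title[Isomorphisms of weight varieties]{Isomorphisms of Weight Varieties: a Converse to Chevalley Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard and Millson showed that the Chevalley involution induces a duality of weight varieties, the quotients of flag manifolds by maximal tori, and they listed the self-dualities that equal the identity. We prove a converse. Write the highest weight as $\lambda=\sum a_i\varpi_i$ and the dominant level as $\br=\lambda-\sum c_i\alpha_i$. In the range $c_i>a_i$ we find every isomorphism between weight varieties of semisimple groups. Apart from two families of coincidences and two kinds of one-parameter groups, each comes from a unique isomorphism of root systems. The range is exact: outside it a weight variety has infinitely many automorphisms, once trivial factors are removed. At level zero this gives the automorphism group for every flag manifold, and the Howard--Millson list becomes the list of self-dual cases in which the inequality fails. We also settle the cases $D_{2m+1}$ and $E_6$ of their quantum problem, which completes its solution.
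\end{abstract}

\maketitle

\section{Introduction}

This paper determines the isomorphisms between weight varieties. Howard and Millson \cite{HM} constructed one such isomorphism, the duality $\overline\Theta$ induced by the Chevalley involution $\theta$, and decided when it is the identity map. We show that, in an explicit range of levels, this duality, the Weyl group and the diagram automorphisms account for all isomorphisms, up to a short list of additions. We then show that the range cannot be enlarged, and we apply the results to self-duality.

\subsection{Weight varieties and deep levels}

Let $G$ be a simply connected semisimple complex group of rank $\ell$, with maximal torus $H$, Borel subgroup $B\supset H$, root system $R$ and Weyl group $W$. We number the simple roots $\alpha_i$, fundamental weights $\varpi_i$ and fundamental coweights $\varpi_i^\vee$ as in \cite{Bou}. Let $\Had$ be the image of $H$ in the adjoint group, and let $\mu^+$ be the dominant conjugate of a weight $\mu$.

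Fix $\lambda=\sum a_i\varpi_i$ with real $a_i\ge0$, nonzero on each simple factor $G_\kappa$ of $G$. Let $M=G/P=\prod M_\kappa$ be the corresponding flag manifold. The pairs $(G_\kappa,M_\kappa)$, taken up to isomorphism, are the \emph{factors} of $M$. For a level $\br$ in the convex hull of $W\lambda$, the weight variety
$$X=X(\lambda,\br)=M/\!/_{\br}H$$
is a normal projective variety, the product of the weight varieties of the factors. Write
$$\lambda-\br^+=\sum c_i\alpha_i .$$
\emph{We assume throughout that $\br$ is an interior level, that is, all $c_i>0$.} Nothing is lost by this. A boundary level gives a weight variety, at an interior level, of the Levi subgroup whose simple roots are the $\alpha_i$ with $c_i>0$.

\begin{definition}
The level $\br$ is \emph{deep} if $c_i>a_i$ for all $i$, and \emph{shallow} otherwise.
\end{definition}

Two pairs $(\lambda,\br)$ are \emph{equivalent} if they define the same flag manifold and the same semistable set, and hence the same variety. An isomorphism of root systems $\sigma:R\to R'$ acts by
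$$\sigma(\lambda,\br)=((\sigma\lambda)^+,\sigma\br)$$
and induces an isomorphism $\overline\sigma:X(\lambda,\br)\to X(\sigma(\lambda,\br))$. The duality $\overline\Theta$ is the case $\sigma=-1$. For integral parameters $X$ has a natural polarization. At deep levels its class extends linearly to real parameters, see \S\ref{lifting}.

\subsection{Isomorphisms at deep levels}

We write $F_{k,l}$ for manifolds of two-step flags, $Gr^0$ for isotropic Grassmannians and $\mathcal Q_m$ for the quadric of dimension $m$. Two families of factors give no new weight varieties.

\begin{proposition}\label{expansion}
The following pairs have the same weight varieties, under a linear bijection of parameters which respects polarizations and deep levels:
\begin{enumerate}
\item[(A)] $(SL_n,F_{k-1,k}(\C^n))$ and $(SL_{n+1},Gr_k(\C^{n+1}))$, for $2\le k\le n-1$;
\item[(D)] $(Spin_{2n},Gr^0_{n-1}(\C^{2n}))$ and $(Spin_{2n+2},Gr^0_{n+1}(\C^{2n+2})^+)$, for $n\ge4$.
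\end{enumerate}
\end{proposition}

We call the first pair in each line \emph{expandable}. Every weight variety can thus be presented without expandable factors. We call the pairs
$$(Spin_{2n+1},Gr^0_n(\C^{2n+1})),\ n\ge3,\qquad\text{and}\qquad (G_2,\mathcal Q_5)$$
\emph{special}. Our main theorem is proved in \S\ref{linear}.

\begin{theorem}\label{main}
Let $X=X(\lambda,\br)$ and $X'=X(\lambda',\br')$ be weight varieties of semisimple groups $G$ and $G'$ at deep levels, presented without expandable factors. Let $q$ be the number of special factors of $M$. There is a torus $Z\cong(\C^*)^q$ in $\Aut(X)$ with the following properties.
\begin{enumerate}
\item Every isomorphism $X\to X'$ is uniquely of the form $\overline\sigma\circ z$, where $z\in Z$ and $\sigma:R\to R'$ is an isomorphism of root systems such that $\sigma(\lambda,\br)$ is equivalent to $(\lambda',\br')$.
\item This isomorphism respects the polarizations if and only if $\sigma(\lambda,\br)=(\lambda',\br')$.
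\end{enumerate}
In particular $\Aut(X)=(\C^*)^q\rtimes\Gamma$, where $\Gamma$ is the stabilizer in $\Aut(R)$ of the equivalence class of $(\lambda,\br)$.
\end{theorem}

So the polarized variety determines the group, the highest weight and the level, up to isomorphisms of root systems.

\begin{remark}
The closest earlier result is due to Skorobogatov \cite{Sk}, who computed the automorphism group of the torus quotient of $G/P$ for $P$ maximal and the natural linearization. The automorphisms of the moduli space of equally weighted points on a line were also found in \cite{BM}, and those of the Chow quotient of the full flag manifold of $Sp_4$ in \cite{BS}. Barban, Bianco and Sol\'a Conde \cite{BBS} recently showed that a suitable quotient of $G/B$ has the same Cox ring as $G/B$. The geometry behind Proposition \ref{expansion} appears in Pasquier's classification of smooth horospherical varieties of Picard number one \cite{Pa}. Theorem \ref{main} covers all parabolic subgroups and all deep levels, and it compares quotients of different flag manifolds.
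\end{remark}

\subsection{Shallow levels}

The next theorem, proved in \S\ref{shallowsection}, shows that the hypothesis of Theorem \ref{main} is sharp. A factor $(SL_n,\CP^{n-1})$ contributes only a point to $X$, so we discard such factors.

\begin{theorem}\label{shallow}
Suppose that $M$ has no factor $(SL_n,\CP^{n-1})$ and that $\br$ is shallow.
\begin{enumerate}
\item $\Aut(X)$ contains a torus of positive dimension.
\item If $G$ is simple and $P$ is maximal, then $X$ is a toric variety.
\item If $\lambda,\br$ are integral, $\br$ is dominant and $c_i\le a_i$, then the polarized varieties $X(\lambda+s\varpi_i,\br+s\varpi_i)$, $s\in\mathbb N$, are all isomorphic.
\end{enumerate}
Consequently, for $M$ with no factor $(SL_n,\CP^{n-1})$, the group $\Aut(X)$ is finite if and only if the level is deep and $M$ has no special factor.
\end{theorem}

Part (3) is a form of the familiar stability of weight multiplicities.

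As an example, take the moduli space $M_\br(\CP^m)=Gr_{m+1}(\C^n)/\!/_\br H$ of $n$ weighted points in $\CP^m$. Here $1\le m\le n-3$ and $0<r_i<a$, where $a=\sum r_i/(m+1)$. The level is deep exactly when any $m+1$ of the weights have sum less than $ma$. The two theorems give the following converse to the classical association of point sets.

\begin{corollary}
If any $m+1$ of the weights have sum less than $ma$, then every isomorphism from $M_\br(\CP^m)$ to a moduli space of the same kind is a relabelling of the points, possibly followed by association. Otherwise $M_\br(\CP^m)$ is toric.
\end{corollary}

\subsection{Self-duality}

Self-duality takes place at level zero. There we can identify the shallow quotients as well.

\begin{theorem}\label{zero}
Let $G$ be simple. The level $0$ is shallow exactly in the following cases.
\begin{enumerate}
\item $G=SL_n$, $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\sum\lambda_j=0$, and $\lambda_2\le0$ or $\lambda_{n-1}\ge0$. Then $X(\lambda,0)$ is the flag manifold of $GL_{n-1}$ with weight $(\lambda_2,\dots,\lambda_n)$, respectively $(\lambda_1,\dots,\lambda_{n-1})$.
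\item $(G,M)$ is $(Sp_{2n},\CP^{2n-1})$ with $n\ge2$, or $(Spin_m,\mathcal Q_{m-2})$ with $m\ge5$. Then $X(\lambda,0)$ is $\CP^{n-1}$, respectively $\CP^{\lceil m/2\rceil-2}$.
\end{enumerate}
In all other cases the whole stabilizer of $W\lambda$ in $\Aut(R)$ acts faithfully on $X(\lambda,0)$. If $\lambda$ is self-dual, then $\overline\Theta$ is the identity if and only if the level $0$ is shallow.
\end{theorem}

The last sentence is the classification of \cite{HM}, which was obtained there group by group and partly by computer. Automorphism groups of flag manifolds are known. So Theorems \ref{main} and \ref{zero}, with Proposition \ref{expansion}, give $\Aut(M/\!/_0H)$ for every flag manifold of a simple group.

The quantum problem of \cite{HM} asks for which self-dual $V_\lambda$ the involution $\theta$ acts on the zero weight space $V_\lambda[0]$ by a scalar. Millson and Toledano Laredo \cite{MT} solved it in types $A$ and $G_2$. Le Floch and Smilga \cite{LS} solved the same problem for the longest element of $W$, which gives the answer whenever $-1\in W$. In \S\ref{quantumsection} we deduce the remaining cases from their result and the ring used in this paper.

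\begin{theorem}\label{quantum}
Let $\lambda\neq0$ be a self-dual dominant weight in the root lattice.
\begin{enumerate}
\item In type $D_n$, $n\ge5$ odd, $\theta$ is a scalar on $V_\lambda[0]$ if and only if $\lambda$ is $(2k,0,\dots,0)$, $(1^{2k},0,\dots,0)$ or $(2,2,0,\dots,0)$.
\item In type $E_6$, $\theta$ is a scalar on $V_\lambda[0]$ if and only if $\lambda$ is $\varpi_2$, $2\varpi_2$ or $\varpi_1+\varpi_6$.
\end{enumerate}
\end{theorem}

\subsection{The idea of the proof}

The variety $X$ is the quotient of the multicone $Y$ over $M$ by a torus $\T$. At a deep level the quotient map is a principal bundle outside codimension two, and $Y$ is the spectrum of the Cox ring of $X$. Isomorphisms of weight varieties therefore lift to linear isomorphisms of cones. This use of the cone as a universal torsor follows \cite{Sk}; see also \cite{ADHL,BBS}.

When $P$ is not maximal, a linear isomorphism of cones need not descend to the flag manifolds, because it may mix the fundamental representations. The main step is to show that such mixing forces $G$ into a simple group of rank one higher, and that at deep levels this happens only for expandable factors. At a shallow level one Pl\"ucker coordinate can be inverted without changing the ring of invariants, and a large torus then acts on the quotient.

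\section{The cone over a flag manifold}\label{cone}

\subsection{The cone and its torus}

Put $I=\{i:a_i>0\}$. Let $V_i$ be the $i$-th fundamental representation, with highest weight vector $v_i$, and let $V=\bigoplus_{i\in I}V_i$. Define $Y\subset V$ to be the closure of the orbit $Y^\circ=G\cdot\sum_{i\in I}v_i$. The torus $S=(\C^*)^I$ scales the summands of $V$. We use the following standard facts \cite{VP,ADHL}.
\begin{itemize}
\item $A=\C[Y]=\bigoplus_\nu V_\nu^*$, where $\nu$ runs over $\sum_{i\in I}\mathbb N\varpi_i$. This ring is factorial and its units are the nonzero constants.
\item $Y^\circ$ is the set of $y\in Y$ with all components $y_i$ nonzero. It is a principal $S$-bundle over $M$, and $Y\setminus Y^\circ$ has codimension at least two.
\end{itemize}

Let $\T$ be the image of $H\times S$ in $GL(V)$, so that $\T/S=\Had$. Its character group $\fX$ grades $A$. The coordinate dual to a vector of weight $\mu$ in $V_i$ has degree $(\varpi_i,\mu)$, and $A_{(\nu,\mu)}=V_\nu[\mu]^*$. We regard $\chi=(\lambda,\br)$ as a point of $\fX\otimes\mathbb R$.

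For $i\in I$ let $p_i$ be the coordinate dual to $v_i$, and put
$$\epsilon_i(\nu,\mu)=\langle\nu-\mu,\varpi_i^\vee\rangle-\langle\nu,\alpha_i^\vee\rangle .$$
If $\br$ is dominant, then $\epsilon_i(\chi)=c_i-a_i$. For every weight $\mu\ne\varpi_i$ of $V_i$, the difference $\varpi_i-\mu$ involves $\alpha_i$. Hence $\epsilon_i$ equals $-1$ on the degree of $p_i$ and is nonnegative on the degrees of all other coordinates. This proves

\begin{lemma}\label{divisible}
If $g\in A$ is homogeneous and $\epsilon_i(\deg g)<0$, then $p_i$ divides $g$.
\end{lemma}

\subsection{Semistability}

For $x\in M$ with lift $y\in Y^\circ$, the moment image of $\overline{Hx}$ is
$$\Pi(x)=\sum_{i\in I}a_i\operatorname{conv}\{\mu:\ y_i\text{ has a nonzero component of weight }\mu\}.$$
The point $x$ is semistable if $\br\in\Pi(x)$, and stable if $\br$ is interior to $\Pi(x)$. These conditions are governed by finitely many rational hyperplanes in $\fX\otimes\mathbb R$. So $\chi$ is equivalent to a point of $\fX$, and we may choose this point so as to preserve the signs of finitely many given rational linear forms. For $\chi\in\fX$ we have
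$$X=\operatorname{Proj}\bigoplus_{N\ge0}A_{N\chi}.$$
The preimage $Y^{ss}\subset Y^\circ$ of $M^{ss}$ is the $\chi$-semistable set for $\T$ acting on $Y$, and likewise for stable points. The quotient map $\pi:Y^{ss}\to X$ is affine and surjective.

\subsection{The action of isomorphisms of root systems}

An isomorphism $\sigma:R\to R'$ comes from an isomorphism $(G,H)\to(G',H')$, unique up to conjugation by $H'$. Choose an intertwiner from each $V_i$ to the $G'$-module with highest weight $(\sigma\varpi_i)^+$. Their sum $\phi_\sigma$ is determined up to $\T'$. It carries $(Y,S,\T)$ to the corresponding data for $(\sigma\lambda)^+$, and it carries $\chi$ to $\sigma(\lambda,\br)$. The induced map of quotients is $\overline\sigma$.

\section{Deep levels}

\subsection{The nonstable locus}

We describe the nonstable locus by Schubert cells, as in \cite{ST}.

\begin{lemma}\label{nonstable}
The level $\br$ is deep if and only if the nonstable locus has codimension at least two in $M$.
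\end{lemma}

\begin{proof}
Suppose that $\br$ is deep and $x$ is not stable. There is $\xi\ne0$ with $\max_{\Pi(x)}\xi\le\langle\br,\xi\rangle$. Write $\xi=u\xi^+$ with $u\in W$ and $\xi^+$ dominant. The point $u^{-1}x$ lies in a cell $B^-wP/P$, with $w$ minimal in its coset, and the codimension of this cell is the length of $w$. On this cell the maximum of $\xi^+$ over $\Pi$ is $\langle w\lambda,\xi^+\rangle$. Hence
$$\langle w\lambda,\xi^+\rangle\le\langle\br,u\xi^+\rangle\le\langle\br^+,\xi^+\rangle.$$
If $w$ has length at most one, then $w\lambda$ is $\lambda$ or $\lambda-a_i\alpha_i$. All coefficients of $w\lambda-\br^+$ in the simple roots are then positive, which contradicts the inequality. So the nonstable locus lies in finitely many translates of cells of codimension at least two.

Conversely, let $\br$ be dominant and $c_i\le a_i$. Then $i\in I$. On the divisor $p_i=0$ we have $\max_{\Pi(x)}\varpi_i^\vee\le\langle\lambda,\varpi_i^\vee\rangle-a_i\le\langle\br,\varpi_i^\vee\rangle$, so no point of this divisor is stable.
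\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
In each case the Pl\"ucker or half-spin module of the larger group restricts to $V=V_i\oplus V_j$. The maximal torus of the larger group and the scalars generate $\T$. The cone $\widehat Y$ over the Grassmannian is therefore stable under $G$ and $S$. The module is minuscule and the weights of $v_i$ and $v_j$ differ by a root of the larger group, so $v_i+v_j\in\widehat Y$. Thus $Y\subset\widehat Y$. Both cones are irreducible, of dimension $k(n+1-k)+1$ in case (A) and $n(n+1)/2+1$ in case (D). Hence $Y=\widehat Y$.

The polarized quotient depends only on $(Y,\T,\chi)$. By Lemma \ref{nonstable}, so does the property of being deep.
\end{proof}

\subsection{The level zero}

\begin{lemma}\label{zerolemma}
For $G$ simple, the level $0$ is shallow exactly in the cases listed in Theorem \ref{zero}. The pairs
$$(SL_n,\CP^{n-1}),\quad (Sp_{2n},\CP^{2n-1}),\quad (Spin_m,\mathcal Q_{m-2}),\quad (SL_n,F_{1,n-1}(\C^n))$$
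have no deep level.
\end{lemma}

\begin{proof}
At level zero $c_i=\sum_ja_j\langle\varpi_j,\varpi_i^\vee\rangle$, and all the numbers $\langle\varpi_j,\varpi_i^\vee\rangle$ are positive. By the tables in \cite{Bou}, $\langle\varpi_i,\varpi_i^\vee\rangle$ equals
\begin{itemize}
\item $i(n-i)/n$ in type $A_{n-1}$;
\item $i$ for $i<n$, and $n/2$ for $i=n$, in types $B_n$ and $C_n$;
\item $i$ for $i\le n-2$, and $n/4$ for $i\ge n-1$, in type $D_n$;
\end{itemize}
and it exceeds $1$ in the exceptional types.

If this number exceeds $1$, then $c_i>a_i$. If it equals $1$, then $c_i\le a_i$ exactly when $\lambda$ is a multiple of $\varpi_i$. Up to the isomorphisms $A_3=D_3$ and $B_2=C_2$ and triality, this gives case (2). It is less than $1$ only at the end nodes of type $A$. There $c_1-a_1=\lambda_2$ and $c_{n-1}-a_{n-1}=-\lambda_{n-1}$, which gives case (1).

At any level $c_i\le\langle\lambda,\varpi_i^\vee\rangle$. So if some level is deep, then $0$ is deep. For the four pairs listed, $0$ is shallow for every $\lambda$; for the last one, note that $\lambda_2=\lambda_{n-1}$.
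\end{proof}

\subsection{Stabilizers}

\begin{lemma}\label{free}
If $M$ has a deep level, then $\Had$ acts freely outside a closed subset of codimension at least two.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple. Only finitely many stabilizers occur, so it suffices to show that no $t\ne1$ in $\Had$ fixes a divisor pointwise.

Suppose that $t$ does. The divisor is a component of the smooth variety $M^t$. It is $H$-stable, so it contains an $H$-fixed point. After conjugating $t$ by $W$ we may take this to be the base point. Let $\Phi$ be the set of roots of the nilradical $\mathfrak u$ of $\operatorname{Lie}P$. Exactly one $\beta\in\Phi$ has $\beta(t)\ne1$. Therefore
\begin{equation}\label{star}
\beta\text{ is not an integral combination of the other roots in }\Phi.
\end{equation}

Grade $\mathfrak u$ by the sum of the coefficients of the $\alpha_i$, $i\in I$. It is generated in degree one, so $\beta$ has degree one by \eqref{star}. Again by \eqref{star}, $\beta+\gamma$ is not a root for any $\gamma\in\Phi$. Thus the degree one part of the center of $\mathfrak u$ is nonzero. It is $B$-stable, so it contains the highest root vector. The highest root therefore has degree one, which means that $I=\{i\}$ with $i$ cominuscule.

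Suppose that $R$ is simply laced. The Weyl group of the Levi subgroup is then transitive on $\Phi$. Unless $i$ is an end node of type $A$, there is a path in the Dynkin diagram, possibly a single node, from $i$ to a node with two further neighbors $j,k$. Let $\gamma$ be the sum of the simple roots on this path. The relation
$$\gamma=(\gamma+\alpha_j)+(\gamma+\alpha_k)-(\gamma+\alpha_j+\alpha_k)$$
and its conjugates contradict \eqref{star}. In type $C_n$ with $i=n\ge3$, the relations
$$2e_a=2(e_a+e_b)-2e_b,\qquad e_a+e_b=(e_a+e_c)+(e_b+e_c)-2e_c$$
do the same. There remain $(SL_n,\CP^{n-1})$ and $(Spin_{2n+1},\mathcal Q_{2n-1})$, which have no deep level.
\end{proof}

\section{Lifting isomorphisms to the cone}\label{lifting}

\begin{proposition}\label{lift}
Let $\br$ and $\br'$ be deep. Then there is a natural isomorphism $\fX\cong\Cl(X)$. Every isomorphism $f:X\to X'$ is induced by a linear isomorphism $\phi:V\to V'$ with
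$$\phi(Y)=Y',\qquad\phi\T\phi^{-1}=\T',\qquad\phi(Y^{ss})=Y'^{ss}.$$
The map $\phi$ is unique up to $\T'$, and the isomorphism $\fX\to\fX'$ that it defines is $f_*$.
\end{proposition}

\begin{proof}
Let $U\subset Y$ be the set of stable points with trivial stabilizer in $\T$. By Lemmas \ref{nonstable} and \ref{free}, $Y\setminus U$ has codimension at least two. The set $X_0=\pi(U)$ is open and smooth, and $U=\pi^{-1}(X_0)\to X_0$ is a principal $\T$-bundle.

The complement of $X_0$ also has codimension at least two. Indeed, a prime divisor in it would be Cartier at its general point, and its preimage would contain a divisor of $Y$ disjoint from $U$.

Let $X_1\subset X_0$ be any open set with complement of codimension at least two, and put $U_1=\pi^{-1}(X_1)$. Since $A$ is factorial, $\Pic(U_1)=0$ and $\mathcal O(U_1)=A$. The exact sequence of a principal torus bundle \cite{KKV},
$$\mathcal O(U_1)^*/\C^*\to\fX\to\Pic(X_1)\to\Pic(U_1),$$
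gives $\fX\cong\Pic(X_1)=\Cl(X)$.

Now take $X_1=X_0\cap f^{-1}(X_0')$ and $X_1'=f(X_1)$. The map $f_*:\fX\to\fX'$ defines an isomorphism $\tau:\T\to\T'$. A principal torus bundle is determined by the map from characters to line bundles. So $f$ lifts to a $\tau$-equivariant isomorphism $\phi:U_1\to U_1'$, and no other $\tau$ is possible. Two lifts differ by a morphism $X_1\to\T'$, which is constant. By normality $\phi$ extends to an isomorphism $Y\to Y'$.

The origin is the only $\T$-fixed point of $Y$, so $\phi(0)=0$. The Zariski tangent space there is $V$, because $Y$ is a cone spanning $V$. Thus $\tau$ is conjugation by the linear map $d\phi_0:V\to V'$, and in particular it takes each scalar $s\in\T$ to the scalar $s\in\T'$. So $\phi$ is homogeneous of degree one, and it is the restriction of $d\phi_0$.

Finally let $O\subset X$ be an affine open set. Then $\phi(\pi^{-1}O)$ and $\pi'^{-1}(fO)$ are affine open subsets of $Y'$ which agree on $U_1'$. The complement of an affine open subset has pure codimension one, so they are equal. Hence $\phi(Y^{ss})=Y'^{ss}$ and $\pi'\phi=f\pi$.
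\end{proof}

For integral parameters, the polarization of $X$ corresponds to $\chi$ under $\Cl(X)\otimes\mathbb R=\fX\otimes\mathbb R$. We take this as its definition for real parameters.

\begin{corollary}\label{faithful}
Let $\br$ be deep, and let $\sigma\in\Aut(R)$ preserve the equivalence class of $(\lambda,\br)$. If $\overline\sigma$ is the identity, then $\sigma=1$.
\end{corollary}

\begin{proof}
By uniqueness $\phi_\sigma\in\T$. So $\sigma$ acts trivially on $\T/S=\Had$.
\end{proof}

\section{The linear symmetries of the cone}\label{linear}

We recall Demazure's theorem \cite{De}. For $G$ simple, $\Aut^0(G/P)$ is the adjoint group of $G$, with three exceptions. It is $PSL_{2n}$ for $(Sp_{2n},\CP^{2n-1})$, it is $PSO_{2n+2}$ for $(Spin_{2n+1},Gr_n^0(\C^{2n+1}))$, and it is $SO_7$ for $(G_2,\mathcal Q_5)$. In general $\Aut^0(M)=\prod\Aut^0(M_\kappa)$.

Let $\widetilde\fg_\kappa$ be the simple Lie algebra of $\Aut^0(M_\kappa)$, and let $I_\kappa\subset I$ be the set of nodes belonging to $G_\kappa$. The simply connected cover of $\Aut^0(M)$ acts on each $V_i$ and preserves $Y$. Let $K\subset GL(V)$ be generated by its image and $S$. This is a connected reductive group with connected center $S$. Let $\mathcal L$ be the identity component of the stabilizer of $Y$ in $GL(V)$.

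The centralizer of $S$ in $\mathcal L$ is connected, and it acts on $M=Y^\circ/S$ with kernel $S$. Therefore
\begin{equation}\label{centralizer}
Z_{\mathcal L}(S)=K.
\end{equation}

\subsection{The reductive part of the symmetry group}

We use Mostow's theorem \cite{Mo}: every reductive subgroup of $\mathcal L$ lies in a Levi subgroup, and any two Levi subgroups are conjugate under the unipotent radical.

\begin{proposition}\label{levi}
Suppose that $M$ has a deep level and no expandable factor. Then $K$ is a Levi subgroup of $\mathcal L$.
\end{proposition}

\begin{proof}
Let $\fl$ be the Lie algebra of a Levi subgroup containing $K$, and put $\fk=\operatorname{Lie}K$. By \eqref{centralizer}, the decomposition of $\fl$ under $S$ is
$$\fl=\fk\oplus\bigoplus_{i\ne j}\fl_{ij},\qquad\fl_{ij}\subset\Hom(V_j,V_i).$$
The trace form of $V$ is nondegenerate on $\fl$ and pairs $\fl_{ij}$ with $\fl_{ji}$. Suppose that $\fl_{ij}\ne0$, with $i\in I_\kappa$ and $j\in I_{\kappa'}$. Put $\fc=[\fl_{ij},\fl_{ji}]$. This is an ideal of $\fk$, and it annihilates every $V_h$ with $h\ne i,j$.

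\emph{Step 1. We have $\widetilde\fg_\kappa\subset\fc$ and $\widetilde\fg_{\kappa'}\subset\fc$.} Suppose that $\widetilde\fg_\kappa\not\subset\fc$. Then it commutes with $\fc$ and, being perfect, is orthogonal to $\fc$. For $x\in\widetilde\fg_\kappa$, $a\in\fl_{ij}$ and $b\in\fl_{ji}$ we get
$$\operatorname{tr}([x,a]b)=\operatorname{tr}(x[a,b])=0.$$
So every $a\in\fl_{ij}$ is a $\widetilde\fg_\kappa$-map $V_j\to V_i$. There is no such nonzero map, and this is a contradiction. The argument for $\kappa'$ is the same.

Since $\widetilde\fg_\kappa$ acts nontrivially on $V_h$ for every $h\in I_\kappa$, it follows that $I_\kappa\cup I_{\kappa'}=\{i,j\}$.

\emph{Step 2. We have $\kappa=\kappa'$.} Otherwise $\Hom(V_j,V_i)$ is irreducible under $\widetilde\fg_\kappa\oplus\widetilde\fg_{\kappa'}$, so it equals $\fl_{ij}$. Exponentiating, we find $v+v_j\in Y$ for every $v\in V_i$. Since $Y$ is the product of the cones of the factors, $M_\kappa=\mathbb P(V_i)$. By Demazure's theorem and Lemma \ref{zerolemma}, this factor has no deep level.

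Thus $I_\kappa=\{i,j\}$, and so $\widetilde\fg_\kappa=\fg_\kappa=\operatorname{Lie}G_\kappa$.

\emph{Step 3. The Lie algebra $\ff=\fl_{ji}\oplus\fc\oplus\fl_{ij}$ is simple.} The algebra $\fk\oplus\fl_{ij}\oplus\fl_{ji}$ is reductive, being the centralizer in $\fl$ of the subtorus $s_i=s_j$ of $S$. Now $\ff$ is an ideal in it and lies in its derived algebra, so $\ff$ is semisimple.

The algebra $\ff$ is graded in degrees $-1,0,1$ and is generated in degrees $\pm1$. Each of its simple ideals is therefore nontrivially graded, and contributes its grading element to the center of $\fc$. On the other hand, $\fc$ is an ideal of $\fk$ consisting of traceless endomorphisms of $V_i\oplus V_j$. So it is the sum of $\fg_\kappa$ and a center of dimension at most one. Hence $\ff$ is simple.

\emph{Step 4. The possible $\ff$.} The grading of $\ff$ is given by a cominuscule node $m$, whose deletion leaves the connected diagram of $\fg_\kappa$. The $\ff$-module $V_i\oplus V_j$ is irreducible, since $\fl_{ij}$ and $\fl_{ji}$ are nonzero. The grading element has just two eigenvalues on it, and they differ by one. So its highest weight $\nu$ satisfies
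$$\langle\nu-w_0\nu,\varpi_m^\vee\rangle=1,$$
in the notation of $\ff$. In types $E_6$ and $E_7$ the left side is at least $2$ for $\nu\neq0$. In the classical types the solutions, up to diagram automorphisms, are read off from \cite{Bou}:
$$
\begin{array}{c|c|c|l}
\ff&m&\nu&\text{restriction to }\fg_\kappa\\ \hline
A_n&1&\varpi_k&\bigwedge^{k-1}\C^n\oplus\bigwedge^k\C^n\\
B_n&1&\varpi_n&\text{two copies of the spin module}\\
C_n&n&\varpi_1&\C^n\oplus(\C^n)^*\\
D_n&n&\varpi_1&\C^n\oplus(\C^n)^*\\
D_n&1&\varpi_n&\text{the two half-spin modules of }D_{n-1}
\end{array}
$$
The modules $V_i$ and $V_j$ are nontrivial and not isomorphic. This excludes the second line, and in the first line it forces $2\le k\le n-1$, so that $M_\kappa$ is expandable. The third and fourth lines, and the fifth with $n=4$, give a manifold of line-hyperplane pairs, which has no deep level. The fifth line with $n\ge5$ gives an expandable factor.

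Every case contradicts the hypothesis. So all $\fl_{ij}$ vanish and $\fl=\fk$.
\end{proof}

\begin{corollary}\label{descend}
Under the hypotheses of Theorem \ref{main}, the map $\phi$ of Proposition \ref{lift} satisfies $\phi S\phi^{-1}=S'$.
\end{corollary}

\begin{proof}
The group $\phi K\phi^{-1}$ is a Levi subgroup of $\mathcal L'$ containing $\T'$, and hence $S'$. It equals $uK'u^{-1}$ for some $u$ in the unipotent radical of $\mathcal L'$. For $s\in S'$, the element $u^{-1}sus^{-1}$ lies both in $K'$ and in the unipotent radical, so it is trivial. Thus $u\in K'$ by \eqref{centralizer}, and $\phi K\phi^{-1}=K'$. Now take connected centers.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Let $H_\kappa$ be the factor of $\Had$ acting on $M_\kappa$. If $M_\kappa$ is not special, then $H_\kappa$ is a maximal torus of $\Aut^0(M_\kappa)$, because $(Sp_{2n},\CP^{2n-1})$ does not occur. If $M_\kappa$ is special, then $H_\kappa$ has codimension one in a maximal torus $\widetilde H_\kappa$ of $\Aut^0(M_\kappa)$.

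In the special case the weights of $H$ on the corresponding $V_i$ have multiplicity one. So $\widetilde H_\kappa$ is diagonal in a weight basis. It therefore preserves $M^{ss}$, and its lifts to $V$ centralize $\T$. The torus $Z=\prod\widetilde H_\kappa/H_\kappa$, taken over the special factors, thus acts on $X$ and acts trivially on $\Cl(X)$.

Let $f:X\to X'$ be an isomorphism, with lift $\phi$. By Corollary \ref{descend}, $\phi$ maps each $V_i$ to some $V_j'$. So it descends to an isomorphism $g:M\to M'$ which conjugates $\Had$ to $\Had'$ and carries $M^{ss}$ to $M'^{ss}$. Since $g$ matches the simple factors of $\Aut^0(M)$ and $\Aut^0(M')$, it is a product of isomorphisms $g_\kappa:M_\kappa\to M'_\kappa$, after renumbering. Let $\sigma_\kappa$ be the isomorphism of root lattices defined by $g_\kappa$.

Suppose that $M_\kappa$ is not special. Comparing ranks, we see that $M'_\kappa$ is not special either. Conjugation by $g_\kappa$ is then an isomorphism of adjoint groups, so $\sigma_\kappa$ is an isomorphism of root systems. A point of a flag manifold is determined by its stabilizer, so $g_\kappa$ is the map induced by $\sigma_\kappa$, up to $H_\kappa$.

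Suppose that $M_\kappa$ is special. Then $M'_\kappa$ is special and of the same type, since the type is determined by $\Aut^0(M_\kappa)$. The map $\sigma_\kappa$ carries the weights of $V_i$ to a translate of the weights of $V_j'$. The translation is zero because both sets have barycenter zero. The weight polytope is a cube in type $B_n$ and a regular hexagon in type $G_2$, and its group of linear symmetries is the Weyl group. So $\sigma_\kappa$ is again an isomorphism of root systems.

After composing with the inverse of the map induced by $\sigma_\kappa$, we may suppose that $g_\kappa$ centralizes $H_\kappa$. It is then diagonal in the weight basis, so it centralizes $\widetilde H_\kappa$. An automorphism of a simple Lie algebra which fixes a Cartan subalgebra pointwise belongs to the corresponding torus. Hence $g_\kappa\in\widetilde H_\kappa$.

We have shown that $g$ is an element of $\prod\widetilde H_\kappa$ followed by the map induced by $\sigma=\bigoplus\sigma_\kappa$, up to $\Had$. As $g(M^{ss})=M'^{ss}$, the pair $\sigma(\lambda,\br)$ is equivalent to $(\lambda',\br')$, and $f=\overline\sigma\circ z$ with $z\in Z$. By the uniqueness of $\phi$, the map $f$ determines $g$ up to $\Had$, and so it determines $\sigma$ and $z$. Finally $f_*\chi=\sigma(\lambda,\br)$, which proves (2). \qed

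\section{Shallow levels and self-duality}\label{shallowsection}

\subsection{The proof of Theorem \ref{shallow}}

The argument uses a torus action on a Bruhat chart. Toric quotients of such charts are also used in \cite{OS,BBS}.

It suffices to treat one shallow factor, so let $G$ be simple. We may assume that $\br$ is dominant, $\chi\in\fX$ and $c_i\le a_i$. Then $i\in I$ and $\epsilon_i(\chi)\le0$. We claim that
\begin{equation}\label{invert}
A_{N\chi}=A[p_i^{-1}]_{N\chi}\qquad\text{for all }N\ge0.
\end{equation}
Write an element of the right side as $g/p_i^m$ with $m\ge0$ minimal. If $m>0$, then $\epsilon_i(\deg g)=N\epsilon_i(\chi)-m<0$. So $p_i$ divides $g$ by Lemma \ref{divisible}, contrary to minimality. This proves \eqref{invert}.

The same equality holds for $\chi+s\deg p_i$ with $s\ge0$. Multiplication by $p_i^{sN}$ in degree $N$ is therefore an isomorphism of graded rings. This proves (3).

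Let $P_i\supset P$ be the maximal parabolic subgroup of the node $i$, and let $U_i$ be the unipotent radical of the opposite parabolic subgroup. The action of $U_i$ gives decompositions
$$\{y\in Y:p_i(y)\ne0\}\cong U_i\times\{y\in Y:y_i\in\C^*v_i\},\qquad\{x\in M:p_i(x)\ne0\}\cong U_i\times P_i/P.$$
Identify $U_i$ with its Lie algebra by the exponential map. Let $D$ be the torus of all diagonal matrices in a basis of root vectors, acting on the first factor only. Its action commutes with $\T$. By \eqref{invert}, $D$ acts on $\bigoplus A_{N\chi}$, and hence on $X$.

The level is interior, so the general fibers of $M\dashrightarrow X$ are $H$-orbits. Suppose that $D$ acts trivially on $X$. Then a general $D$-orbit lies in the closure of an $H$-orbit. But $\dim D=\dim G/P_i\ge\ell$. So $\dim G/P_i=\ell$, and the two orbits have the same closure. It follows that $H$ fixes a general point of $P_i/P$, which must then be a single point. Thus $\dim M=\ell$. This occurs only for $(SL_{\ell+1},\CP^\ell)$, which was excluded, and (1) follows.

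If $P=P_i$, then $D$ has a dense orbit in $M$, and so in the normal variety $X$. This proves (2). The last assertion follows from (1), Theorem \ref{main} and Proposition \ref{expansion}. \qed

\subsection{The proof of Theorem \ref{zero}}

The list of shallow cases is Lemma \ref{zerolemma}, and faithfulness in the other cases is Corollary \ref{faithful}. It remains to identify the shallow quotients and the action of $\overline\Theta$ on them.

In case (1) we may assume, by duality, that $\lambda_2\le0$. We may also assume that $\lambda$ is in the root lattice. Let $x_1=p_1,x_2,\dots,x_n$ be the coordinates on $V_1=\C^n$. We have $\epsilon_1(\chi)=\lambda_2\le0$, and $\epsilon_1(\deg x_j)=0$ for $j>1$. As in \eqref{invert}, an element of $A[(x_1\cdots x_n)^{-1}]_{N\chi}$ has no pole along $x_1=0$. By the symmetry of $W$ it has no pole at all.

So $A_{N\chi}$ is the space of invariant sections, over the open set $x_1\cdots x_n\ne0$ of $M$, of the line bundle of weight $N\lambda$. This open set is $\Had\times F$, where $F$ is the fiber of $M\to\CP^{n-1}$ over $(1:\dots:1)$. The invariant sections are therefore the sections over $F$. Now $F$ is a flag manifold of $GL_{n-1}$, and the restricted bundle is ample, of weight $N(\lambda_2,\dots,\lambda_n)$. Hence $X=F$.

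In case (2) use coordinates $x_{\pm j}$ of weights $\pm e_j$, together with $x_0$ if $m$ is odd. The invariants of even degree are generated by the products $x_jx_{-j}$, together with $x_0^2$ if $m$ is odd. There is no relation among them in the symplectic case, and one linear relation for a quadric. This gives the projective spaces stated. The involution $\theta$ multiplies all these generators by the same sign, so $\overline\Theta$ is the identity.

Finally let $\lambda$ be self-dual in case (1). Either $n=2$ and $X$ is a point, or $\lambda=(a,0,\dots,0,-a)$. In the latter case the invariants are generated by the products $x_jy_j$ of dual coordinates. The involution $\theta$ interchanges $x_j$ and $y_j$, so again $\overline\Theta$ is the identity. \qed

\section{The quantum problem}\label{quantumsection}

For $V_\lambda$ self-dual, let $\Theta$ be the operator on $V_\lambda$ which implements $\theta$. It is unique up to a scalar. Replacing $\theta$ by any other automorphism that inverts $H$ does not change its action on $V_\lambda[0]$.

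We need the following part of the main theorem of \cite{LS}. Let $r\ge4$ be even, and let $\lambda\ne0$ be a dominant weight in the root lattice of $D_r$. Then $-1\in W$ acts on $V_\lambda[0]$ by a scalar if and only if $\lambda$ is one of
\begin{equation}\label{list}
(2k,0,\dots,0),\qquad(1^{2k},0,\dots,0),\qquad(2,2,0,\dots,0),\qquad(k,k,k,k)\ \text{ if }r=4,
\end{equation}
up to the sign of the last coordinate.

\begin{proof}[Proof of Theorem \ref{quantum}]
\emph{The listed weights give scalars.} In type $D_n$, $\theta$ is conjugation by the orthogonal map which interchanges the basis vectors of weights $\pm e_j$. As observed in \cite{LS}, this map is a scalar on the zero weight spaces of $S^{2k}\C^{2n}$ and $\bigwedge^{2k}\C^{2n}$.

In every type $\theta$ is $-1$ on $\fg[0]=\mathfrak h$. It is $+1$ on $(S^2\fg)[0]$, which is spanned by $S^2\mathfrak h$ and the products $x_\alpha x_{-\alpha}$. This deals with the adjoint representation and its Cartan square.

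For $E_6$ we have $V_{\varpi_1+\varpi_6}\subset\operatorname{End}(V_1)$. The zero weight space of $\operatorname{End}(V_1)$ consists of the diagonal matrices, and $\Theta$ acts by transposition in a suitable weight basis.

\emph{Reduction to two families.} We use a version of the branching trick of \cite{MT,HM}. Let $R_0$ be the set of roots fixed by $-w_0$, and let $\fg_0$ be the subalgebra generated by their root spaces. In type $D_n$ we have $R_0=D_{n-1}$. In type $E_6$ we have $R_0=D_4$, with central node $\alpha_2$ and outer nodes
$$\alpha_4,\qquad\alpha_3+\alpha_4+\alpha_5,\qquad\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6.$$

A self-dual $\lambda$ lies in the span of $R_0$. So the irreducible $\fg_0$-module $E\subset V_\lambda$ generated by the highest weight vector satisfies $E[0]\subset V_\lambda[0]$. Since $-1\in W(R_0)$, the module $E$ contains the weight $-\lambda$, and hence $\Theta E=E$. By Schur's lemma, $\Theta$ acts on $E[0]$ as a multiple of $-1\in W(R_0)$.

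Suppose that $\Theta$ is a scalar on $V_\lambda[0]$. In type $D_n$ we have $\lambda_n=0$, and $(\lambda_1,\dots,\lambda_{n-1})$ must belong to \eqref{list}. This leaves the weights in the theorem, together with $k(\varpi_4+\varpi_5)$, $k\ge2$, for $D_5$.

In type $E_6$ write $\lambda=a(\varpi_1+\varpi_6)+b(\varpi_3+\varpi_5)+c\varpi_2+d\varpi_4$. Its label at the central node of $D_4$ is $c$, and its labels at the outer nodes are $d$, $d+2b$ and $d+2b+2a$. These three have the same parity, so $\lambda$ is in the root lattice of $D_4$. For $r=4$ all weights in \eqref{list} are multiples of fundamental weights. So $b=d=0$, and either $c=0$, or $a=0$ and $c\le2$. This leaves the weights in the theorem, together with $k(\varpi_1+\varpi_6)$, $k\ge2$.

\emph{The two families.} Take the ring $A$ for $I=\{4,5\}$ in type $D_5$, or for $I=\{1,6\}$ in type $E_6$. The two summands of $V$ are minuscule and dual to each other. For each weight $\mu$ of the first, let $x_\mu$ be its coordinate, and let $y_\mu$ be the coordinate of weight $-\mu$ on the second. These elements have total degree one, so they are pairwise nonassociate primes of the factorial ring $A$. The automorphism $\phi_{-1}$ interchanges $x_\mu$ and $y_\mu$ up to scalars. It acts on $V_\lambda^*\subset A$ as a multiple of the transpose of $\Theta$.

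There are four distinct weights of the first summand with $\mu_1+\mu_2=\mu_3+\mu_4$. Indeed, subtract from the highest weight the simple roots on the path from its node to the trivalent node, inclusive. Call the result $\mu$, and let $j,l$ be the other two neighbors of the trivalent node. Then $\mu$, $\mu-\alpha_j-\alpha_l$, $\mu-\alpha_j$, $\mu-\alpha_l$ are such weights. For $k\ge2$ the monomial
$$x_{\mu_1}x_{\mu_2}y_{\mu_3}y_{\mu_4}(x_{\mu_1}y_{\mu_1})^{k-2}$$
lies in $V_\lambda[0]^*$. By unique factorization it is not proportional to its image under $\phi_{-1}$. So $\Theta$ is not a scalar.
\end{proof}

\section{Further questions}

\subsection{Shallow levels}
At a nonzero shallow level we have shown that $\Aut(X)$ is infinite, but we have not computed it, and we have not classified the isomorphisms. For $P$ maximal these are questions about fans, by Theorem \ref{shallow}. In general one may hope to answer them from the decomposition $U_i\times P_i/P$.

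\subsection{Chow quotients}
The Chow quotient of $M$ by $H$ dominates all the weight varieties of $M$. Suppose that $M$ has a deep level and no expandable or special factor. Does every automorphism of the Chow quotient come from $\Aut(R)$? This is known for the full flag manifold of $Sp_4$ \cite{BS}. By Theorem \ref{main}, it would suffice to show that every such automorphism induces an isomorphism between two deep weight varieties of $M$.

\end{document}
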